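\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\HH}{\mathbb H}
\newcommand{\DD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\co}{\mathcal O}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\GSpin}{\mathrm{GSpin}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\ee}{\mathbf e}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{bigtheorem}{Theorem}
\newtheorem{bigcorollary}[bigtheorem]{Corollary}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
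\numberwithin{equation}{subsection}

\title{The optimal multiple and level of a Borcherds product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Borcherds product of any integral weakly holomorphic form, on any even lattice of signature $(n,2)$, is defined on the orthogonal Shimura variety of level $12$ over $\Z$, and that the Borcherds product of twelve times the form is defined at level one. Both constants are optimal. We compute the divisor at all primes, including those at which the lattice is not maximal.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents


\section{Introduction}

The singular theta correspondence of Borcherds \cite{Bor98} turns a weakly holomorphic modular form $f$ with integer coefficients into a meromorphic modular form on an orthogonal Shimura variety. Howard and Madapusi Pera \cite{HM}, extending work of Bruinier--Burgos Gil--K\"uhn \cite{BBK} and H\"ormann \cite{Hor}, proved that this form can be defined over $\Q$ without disturbing its norm, and found its divisor on an integral model.

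Their theorem has two costs. One must replace $f$ by $Nf$, for an unspecified integer $N$ depending on the lattice. One must also invert the primes at which the lattice or the level is not maximal.

In this paper we find the best possible $N$, and invert no primes. The outcome is that every Borcherds product, on every lattice, behaves at least as well as the square of Dedekind's eta function: it exists at level $12$, and its twelfth power exists at level one.

\subsection{Orthogonal Shimura varieties}

Let $(L,Q)$ be any even lattice of signature $(n,2)$ with $n\ge1$. Put $V=L\otimes\Q$ and $G=\GSpin(V)$, and let $\DD$ be the space of isotropic lines $\C z\subset V_\C$ with $[z,\bar z]<0$. Using the Clifford algebra of $\widehat L=L\otimes\widehat\Z$, define
\[
K_L=G(\A_f)\cap C(\widehat L)^\times,\qquad
K_L(M)=\{g\in K_L: g\equiv1 \bmod M\,C(\widehat L)\}.
\]
Each compact open $K\subset K_L$ determines a Shimura variety $\Sh_K$ over $\Q$. Its tautological line bundle $\omega$ is given the metric
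\[
\|z\|^2=-\frac{[z,\bar z]}{4\pi e^\gamma},\qquad \gamma=-\Gamma'(1).
\]

In \S\ref{s:models} we extend $\Sh_K$ and $\omega$ to a normal Deligne--Mumford stack $\cS_K$, flat over $\Z$. It carries effective Cartier divisors
\[
\cZ(m,\mu),\qquad m\in\Q_{\ge0},\quad \mu\in L^\vee/L,\quad (m,\mu)\ne(0,0).
\]
Away from the primes inverted in \cite{HM}, these are the objects studied there. The divisors $\cZ(0,\mu)$ are vertical, and lie over primes at which $L$ is not maximal.

\subsection{Borcherds products}

Let
\[
f=\sum_{m,\mu}c(m,\mu)\,q^m\phi_\mu\in M^!_{1-\frac n2}(\bar\rho_L)
\]
be a weakly holomorphic form for the conjugate Weil representation on $\C[L^\vee/L]$. We always assume that $f$ is \emph{integral}, meaning that all $c(m,\mu)\in\Z$. Write $\Theta(f)$ for its regularized theta lift, normalized as in \cite[\S5.2]{HM}.

\begin{definition}\label{def:lift}
We say that $f$ \emph{lifts at level $K$} if there is a rational section $\psi$ of $\omega^{c(0,0)}$ on $\cS_K$ such that
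\begin{align}
-2\log\|\psi\|&=\Theta(f),\label{norm}\\
\dv(\psi)&=\sum_{m>0,\ \mu}c(-m,\mu)\,\cZ(m,\mu)+\sum_{\mu\ne0}c(0,\mu)\,\cZ(0,\mu).\label{divisor}
\end{align}
Such a $\psi$ is a \emph{lift} of $f$.
\end{definition}

For maximal $L$, the main theorem of \cite{HM} says that some positive multiple of $f$ lifts at level $K_L$. We will use that theorem for self-dual lattices. Our main result is the following.

\begin{bigtheorem}\label{thmA}
Let $M$ and $N$ be positive integers.
\begin{enumerate}
\item If $12\mid MN$, then $Nf$ lifts at level $K_L(M)$, for every $L$ and every integral $f$.
\item For every $n\ge1$ there are an $L$ and an integral $f$ such that $Nf$ lifts at level $K_L(M)$ only when $12\mid MN$.
\end{enumerate}
In particular, $12f$ always lifts at level $K_L$, and $f$ itself always lifts at level $K_L(12)$.
\end{bigtheorem}

The last sum in \eqref{divisor} cannot be dropped, so the divisor formula of \cite{HM} does not extend verbatim to all lattices. See Remark \ref{rem:vertical}. Vertical components with a similar origin appear on unitary Shimura varieties in \cite{BHKRY}.

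On a connected component of $\DD$, Borcherds' solution of \eqref{norm} transforms under the arithmetic group of level $K_L$ by a unitary character $\xi_f$. Borcherds \cite{Bor00} showed that $\xi_f$ has finite order. When $L$ splits two hyperbolic planes, it can be computed using Jacobi forms \cite{Gri}. Theorem \ref{thmA} implies that $\xi_f$ is always a congruence character of level dividing $12$ and order dividing $12$. This holds even for modular and Shimura curves, where the congruence subgroup property fails.

A form can lift at level $K_L$ only if $\xi_f$ is trivial. Our second result shows that this is essentially the only obstruction, and that it is usually absent.

\begin{bigtheorem}\label{thmB}
The following hold at level $K_L$.
\begin{enumerate}
\item If the bilinear form on $L$ has rank at least $5$ modulo $2$, then $3f$ lifts. If it has rank at least $5$ modulo $3$, then $4f$ lifts. If both conditions hold, then $f$ lifts.
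\item If $\xi_f$ is trivial, then $2f$ lifts. If in addition $L$ is maximal at $2$, or its bilinear form is nonzero modulo $2$, then $f$ lifts.
\end{enumerate}
\end{bigtheorem}

Thus no multiple is needed for maximal lattices with $n\ge6$, nor for the period lattices of polarized K3 surfaces of any degree. For every maximal lattice, the least multiple of a given $f$ that lifts is exactly the order of $\xi_f$. We have not determined whether the factor $2$ in (2) is ever needed.

\subsection{Modularity of generating series}

Regard the $\cZ(m,\mu)$ as elements of $\mathrm{Pic}(\cS_K)$, and put $\cZ(0,0)=\omega^{-1}$. Theorem \ref{thmA} controls the torsion in the relations among these classes.

\begin{bigcorollary}\label{corC}
If $K\subset K_L(M)$ and $f$ is integral, then
\[
\sum_{m\ge0,\ \mu}c(-m,\mu)\,\cZ(m,\mu)\in\mathrm{Pic}(\cS_K)
\]
is killed by $12/\gcd(12,M)$. Every homomorphism $\mathrm{Pic}(\cS_K)\to\C$ takes the series $\sum\cZ(m,\mu)\,q^m\phi_\mu$ to an element of $M_{1+\frac n2}(\rho_L)$.
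\end{bigcorollary}

\subsection{Idea of the proof}

We first write a multiple of $f$ as a combination of forms coming from self-dual lattices containing $L$. The algebraic embedding trick of \cite{HM} then shows that this multiple lifts. As $\cS_K$ is normal, what remains is to extract roots of the lift in the generic fiber.

To do so we use a different embedding trick. Write $\Delta=\sum t_mq^m$. Because $\Delta$ is a Hecke eigenform, the form $t_{M+1}f$ extends to an integral form on $L\oplus D_8(M)$. On this larger lattice the congruence subgroup property holds, and a commutator calculation shows that the multiplier dies on a group containing $K_L(M)$. That group has a cusp whose field of definition is small enough for the $q$-expansion principle to apply. The argument even produces a square root of the lift, and so shows that $\frac12t_{M+1}f$ lifts at level $K_L(M)$. The values
\begin{equation}\label{tau}
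\tfrac12t_2=-12,\qquad \tfrac12t_3=126,\qquad \tfrac12t_4=-736,\qquad \tfrac12t_5=2415
\end{equation}
have greatest common divisors $12,6,4,3$ with $12$, which gives the theorem.

For comparison, the trick of \cite[Lemma 8.1]{Bor98} used in \cite{HM} divides $f$ by $24\Delta$. Combined with \cite[Theorem 1.7]{GHS}, it would give $N=24$ for maximal lattices.

\subsection{Organization of the paper}

The integral models are built in \S\ref{s:models}. In \S\ref{s:pullback} we show that some multiple of $f$ lifts, and in \S\ref{s:descent} we give a criterion for extracting roots. The forms on $D_8(M)$ are constructed in \S\ref{s:jacobi}, and the group theory is done in \S\ref{s:groups}. The main results are proved in \S\ref{s:proofs}.

\subsection{Notation and conventions}

All lattices are even, with bilinear form $[x,y]=Q(x+y)-Q(x)-Q(y)$. In the Clifford algebra, $x^2=Q(x)$. We write $L_p=L\otimes\Z_p$, and $L(M)$ for $L$ with the form $MQ$. The integral hyperbolic plane is $\HH$. We put $\ee(x)=e^{2\pi ix}$ and $q=\ee(\tau)$. Note that $c(m,\mu)=c(m,-\mu)$.

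Let $\nu:G\to\mathbb G_m$ be the spinor similitude. Put $K^1=K\cap\ker\nu$ and $\Gamma_K=K^1\cap G(\Q)$, and abbreviate $\Gamma_L=\Gamma_{K_L}$. Fix a connected component $\DD^+\subset\DD$. The $\Q$-stack $\Sh_K$ is connected. Its field of constants is the field $F_K\subset\Q^{ab}\subset\C$ fixed by $\nu(K)\subset\widehat\Z^\times$, and $\Sh_K\otimes_{F_K}\C$ is $\Gamma_K\backslash\DD^+$.


\section{Integral models}\label{s:models}

The constructions of this section follow \cite[\S6]{HM}. We must check that they remain canonical without maximality, and account for the new divisors $\cZ(0,\mu)$.

\subsection{Self-dual lattices}

Let $L^\diamond$ be self-dual of signature $(n^\diamond,2)$. We recall the following from \cite[\S6, \S9.1]{HM}. The Shimura variety of level $K_{L^\diamond}$ has a smooth model $\cS^\diamond$ over $\Z$, carrying $\omega$ and a Kuga--Satake abelian scheme. Over each $\Z_{(p)}$, it is finite over a moduli stack of polarized abelian varieties.

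Every connected $S\to\cS^\diamond$ has a positive definite lattice $L^\diamond(S)$ of special endomorphisms. At a complex point $(z,g)$ it is $\{y\in gL^\diamond:[y,z]=0\}$. The special endomorphisms of a given positive length are parametrized by a finite unramified $\cS^\diamond$-stack.

Let $s$ be a geometric point and $0\ne y\in L^\diamond(s)$. On a small \'etale neighborhood of $s$, the locus to which $y$ extends is an effective Cartier divisor. If $I_y$ is its ideal, the obstruction to deforming $y$ is a canonical generator of $I_y\omega^{-1}/I_y^2\omega^{-1}$ \cite[Propositions 6.5.1, 6.5.2]{HM}.

We call a local generator $o_y$ of $I_y\omega^{-1}$ lifting the obstruction a \emph{normalized equation} for $y$. It is unique up to a factor in $1+I_y$. In the complex uniformization, $z\mapsto[z,y]$ is a normalized equation \cite[Proposition 6.5.3]{HM}.

\subsection{General lattices}

Choose a primitive embedding $L\subset L^\diamond$ into a self-dual lattice of signature $(n^\diamond,2)$, as we may by \cite[\S1.12]{Nik}. Let $\Lambda=L^\perp\subset L^\diamond$. Define $\cS_K$ to be the normalization of $\cS^\diamond$ in $\Sh_K$, and define $\omega$ on it by pullback.

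The vectors of $\Lambda$ are fixed by $G$, and so are special endomorphisms over $\Sh_K$. They extend over the normal stack $\cS_K$ by \cite[I.2.7]{FC}, and remain special by \cite[Proposition 6.4.2]{HM}. For connected $S\to\cS_K$, let $V(S)$ be the orthogonal complement of $\Lambda$ in $L^\diamond(S)\otimes\Q$.

For each $\mu\in L^\vee/L$ fix $\lambda_\mu\in\Lambda^\vee$ with $\mu+\lambda_\mu\subset L^\diamond$, taking $\lambda_0=0$. These vectors represent the cosets in $\Lambda^\vee/\Lambda$. Set
\[
V_\mu(S)=\{x\in V(S):x+\lambda_\mu\in L^\diamond(S)\}.
\]
At a complex point $(z,g)$ this is $\{x\in g\mu:[x,z]=0\}$.

Suppose $x\in V_\mu(s)$ and $(x,\mu)\neq(0,0)$. Let $o_{x,\mu}$ be the pullback to $\cS_K$ of a normalized equation for $x+\lambda_\mu$. The description of complex points shows that $o_{x,\mu}\ne0$. Hence the finite unramified $\cS_K$-stack classifying the $x\in V_\mu(S)$ with $Q(x)=m$ defines an effective Cartier divisor, given near $s$ by
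\begin{equation}\label{local}
\cZ(m,\mu)=\sum_{x\in V_\mu(s),\ Q(x)=m}\dv(o_{x,\mu}).
\end{equation}

For $\mu\ne0$, the divisor $\cZ(0,\mu)$ is the locus on which the quasi-endomorphism $\lambda_\mu$ is integral. It has no points in characteristic $0$. If it has a point in characteristic $p$, then $Q(\mu)\subset\Z$, and the Tate modules away from $p$ show that $\mu$ has $p$-power order. In that case $L$ is not maximal at $p$.

\begin{proposition}\label{prop:independent}
The stack $\cS_K$, the line bundle $\omega$, and the divisors $\cZ(m,\mu)$ are independent of the embedding $L\subset L^\diamond$. They agree with those of \cite{HM} wherever the latter are defined.
\end{proposition}

\begin{proof}
Let $L\subset L_1$ and $L\subset L_2$ be two embeddings. Replacing $L_i$ by $L_i\oplus E_8$ changes nothing. Indeed, by \cite[Propositions 6.6.1, 6.6.2]{HM} the resulting map of integral models is finite, respects $\omega$, and adds an orthogonal summand $E_8$ to the special endomorphisms. So we may assume that $L_1$ and $L_2$ have the same signature, and hence are isometric.

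Fix $p$. Over a local ring, an isometry between direct summands of a self-dual quadratic module extends to the whole module \cite[\S4]{Kne02}. We may therefore identify $L_1\otimes\Z_{(p)}=L_2\otimes\Z_{(p)}$ compatibly with $L$. Now $K_{L_1}$ and $K_{L_2}$ lie in the same adelic group, contain $K$, and have the same component at $p$.

Over $\Z_{(p)}$, the canonical model of level $K_{L_1}\cap K_{L_2}$ is finite \'etale over both self-dual models. On it the two line bundles $\omega$ agree. The two Kuga--Satake schemes are related by a prime-to-$p$ quasi-isogeny, which identifies $L_1(S)\otimes\Z_{(p)}=L_2(S)\otimes\Z_{(p)}$.

Thus over $\Z_{(p)}$ the two constructions give the same $\cS_K$, $\omega$, and $V(S)$, and the same condition at $p$ in the definition of $V_\mu(S)$. The condition at a prime $p'\ne p$ says that the $p'$-adic realization of $x$ lies in the subsheaf $\mu+L_{p'}$ of the lisse sheaf attached to $V\otimes\Q_{p'}$. This does not involve the embedding. All these identifications extend the identity on the generic fiber, so they glue as $p$ varies.

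With the conditions away from $p$ phrased in this way, the argument needs the embeddings to be primitive only at $p$. That covers the construction of \cite[\S6.3--6.4]{HM}, and proves the last claim.
\end{proof}

\subsection{Formal properties of lifts}

A negative definite rational plane in $V$ determines a special point of $\Sh_K$. The Kuga--Satake variety at such a point has complex multiplication, and so has potentially good reduction everywhere. The point therefore extends to a point of $\cS_K$ over the ring of algebraic integers.

\begin{lemma}\label{lem:formal}
\begin{enumerate}
\item The forms that lift at level $K$ are a group, and they lift at every smaller level.
\item A lift is unique up to a root of unity in $F_K$.
\item Let $\psi$ be a rational section of $\omega^{c(0,0)}$ on $\Sh_K$. If $\psi^N$ is a lift of $Nf$ for some $N\ge1$, then $\psi$ is a lift of $f$.
\end{enumerate}
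\end{lemma}

\begin{proof}
The first claim is clear. The quotient of two lifts has absolute value $1$ at all complex points. It is thus an element of $F_K$ all of whose conjugates have absolute value $1$. It is invertible on $\cS_K$, and evaluating at a special point shows that it is an algebraic integer. Kronecker's theorem gives (2). Claim (3) holds because Cartier divisors on a normal stack form a torsion free group.
\end{proof}


\section{Quasi-pullback}\label{s:pullback}

\subsection{Pulling back lifts}

Let $L\subset L'$ be a primitive embedding into a lattice of signature $(n',2)$, and let $W$ be the orthogonal complement of $V$ in $V'=L'\otimes\Q$. Let $f'\in M^!_{1-n'/2}(\bar\rho_{L'})$ be integral. Contracting it with the theta series of $W\cap L'$ gives an integral form $f'|_L\in M^!_{1-n/2}(\bar\rho_L)$, with coefficients
\begin{equation}\label{contraction}
c(m,\mu)=\sum_{w\in W,\ \mu+w\subset L'^\vee}c'\big(m-Q(w),\,\mu+w\big).
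\end{equation}
The relation of this operation to Borcherds products over $\C$ is due to Ma \cite{Ma}. The following integral version adapts the method of \cite[\S6.6, \S9.2]{HM}.

\begin{proposition}\label{prop:pullback}
Let $\psi'$ be a lift of $f'$ at level $K'$, and let $K\subset K_L\cap K'$.
\begin{enumerate}
\item The form $f'|_L$ has a lift $j^!\psi'$ at level $K$.
\item Suppose that $c'(0,0)$ is even, and that $\psi'=\Psi'^2$ for a rational section $\Psi'$ of $\omega^{c'(0,0)/2}$ on $\Sh_{K'}$. If $f'|_L=2f$ with $f$ integral, then $f$ lifts at level $K$.
\end{enumerate}
\end{proposition}

\begin{proof}
Use a single embedding $L\subset L'\subset L^\diamond$ to construct both integral models. This gives a finite map $j:\cS_K\to\cS_{K'}$. Fix a geometric point $s$ of $\cS_K$. By \eqref{local}, near $j(s)$ the section $\psi'$ is a nowhere vanishing section of a power of $\omega$ times
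\[
\prod_{(x',\mu')\ne(0,0)}o_{x',\mu'}^{\,c'(-Q(x'),\mu')},\qquad x'\in V'_{\mu'}(s).
\]

Decompose $x'=x+w$ with $x\in V(s)$ and $w\in W$. As $x+w+\lambda_{\mu'}$ pairs integrally with $\Lambda$, we have $w+\lambda_{\mu'}\in\lambda_\mu+\Lambda$ for a unique $\mu$. In this way the pairs $(x',\mu')$ correspond bijectively to the triples $(x,\mu,w)$ with $x\in V_\mu(s)$ and $\mu+w\subset L'^\vee$, and $\mu'$ is the class of $\mu+w$.

Over an $\cS_K$-scheme, $x'$ extends exactly where $x$ does. So $j^*o_{x',\mu'}$ has the same divisor as $o_{x,\mu}$ if $(x,\mu)\ne(0,0)$, and is zero otherwise. The factors of the second kind are indexed by the nonzero $w\in W\cap L'^\vee$. Call them $o_w$, put $a_w=c'(-Q(w),w)$, and define
\begin{equation}\label{shriek}
j^!\psi'=j^*\Big(\psi'\prod_w o_w^{-a_w}\Big).
\end{equation}
A different choice of normalized equation multiplies $o_w$ by a function whose pullback is $1$. Hence the local sections \eqref{shriek} glue. By \eqref{contraction}, the resulting section has the weight and divisor required of a lift of $f'|_L$.

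It remains to compute the norm. Over $\DD\subset\DD'$ the theta kernel of $L'$ factors, and the integrands defining $\Theta(f')$ and $\Theta(f'|_L)$ coincide. Near a general point of $\DD$, the proof of \cite[Theorem 6.2]{Bor98} expresses the regularized integral $\Theta(f')$ as a continuous function plus
\[
\sum_w a_w\cdot\underset{u=0}{\mathrm{CT}}\int_1^\infty e^{-R_wv}\,\frac{dv}{v^{1+u}},\qquad
R_w=-\frac{4\pi|[z,w]|^2}{[z,\bar z]}=e^{-\gamma}\|o_w\|^2 .
\]
Here $\mathrm{CT}$ is the constant term of the Laurent expansion, and we have taken $o_w(z)=[z,w]$. This constant term is $0$ when $R_w=0$, and is $-\log\|o_w\|^2+o(1)$ as $R_w\to0^+$. Therefore $\Theta(f')+\sum a_w\log\|o_w\|^2$ tends to $\Theta(f'|_L)$ along $\DD$. This proves (1).

For (2) we work in the generic fiber. The analytic formula for normalized equations shows that $o_{-w}/o_w$ is a unit whose pullback is $-1$. Define a section on $\Sh_K$ by \eqref{shriek}, with $\Psi'$ in place of $\psi'$ and with one $w$ from each pair $\pm w$. Its square is $\pm j^!\psi'$, so Lemma \ref{lem:formal}(3) applies.
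\end{proof}

\subsection{Reduction to self-dual lattices}

\begin{proposition}\label{prop:multiple}
Some positive multiple of $f$ lifts at level $K_L$. The lift may be taken to be a product of integer powers of sections $j^!\psi^\diamond$, where the $\psi^\diamond$ are lifts on self-dual lattices containing $L$ primitively.
\end{proposition}

The proof comes down to a basis problem for theta series, which for even $n$ is covered by a theorem of M\"uller \cite{Mul}. We need only large weights, where a short argument with the Poincar\'e square series of Williams \cite{Wil} treats both parities.

\begin{proof}
Take $r$ large, and put $k=1-\frac n2+12r$. By a \emph{complement} we mean a positive definite lattice $\Lambda$ of rank $2k$, together with an anti-isometry $\Lambda^\vee/\Lambda\cong L^\vee/L$. By \cite[Corollary 1.10.2]{Nik} there is a complement having $E_8$ as a summand.

Each complement has a theta series $\theta_\Lambda\in M_k(\bar\rho_L)$, and glues with $L$ to a self-dual lattice of signature $(24r+2,2)$. For this embedding, $\Delta^{-r}|_L=\Delta^{-r}\theta_\Lambda$. A multiple of $\Delta^{-r}$ lifts by \cite[Theorem 9.1.1]{HM}. In view of Propositions \ref{prop:independent} and \ref{prop:pullback}, it is enough to write the cusp form $\Delta^rf$ as a rational combination of the $\theta_\Lambda$. All these forms have rational coefficients, so it suffices to show that the complex span $T$ of the $\theta_\Lambda$ contains the cusp forms.

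We use the Siegel--Weil formula \cite{Wei} in the following form. For a positive definite lattice $\Lambda$ of rank greater than $4$, the average of $\theta_{h\Lambda}$ over the finite adelic orthogonal group is $E=\sum_\delta\phi_0|\delta$. Here the discriminant groups are identified by $h$, and $\delta$ runs over $\widetilde{\mathrm{SL}}_2(\Z)$ modulo the stabilizer of $\infty$. In particular, $E\in T$.

Fix $\mu$ and a positive $m\equiv-Q(\mu)\bmod\Z$. A complement $\Lambda$ containing $E_8$ splits a hyperbolic plane at every $p$. Hence every $\Lambda_p^\vee$ contains a primitive vector of length $m$ in the class $\mu$. The space $\Lambda\otimes\Q$ also represents $m$. By Witt's theorem, after replacing $\Lambda$ by an adelic translate, there is a primitive $\lambda\in\Lambda^\vee$ of length $m$ in the class $\mu$.

Put $\Lambda_0=\Lambda\cap\Q\lambda$ and $\Lambda_1=\Lambda\cap\lambda^\perp$. Then $\theta_\Lambda=\pi(\theta_{\Lambda_0}\otimes\theta_{\Lambda_1})$, where the equivariant map $\pi$ sends $\phi_\beta$ to $\phi_{\beta+\Lambda}$ if $\beta\subset\Lambda^\vee$, and to $0$ otherwise. Averaging over the adelic orthogonal group of $\lambda^\perp$, we find that $T$ contains
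\[
\sum_\delta\pi(\theta_{\Lambda_0}\otimes\phi_0)\big|\delta
=\sum_\delta\Big(\sum_{a\in\Z}q^{a^2m}\phi_{a\mu}\Big)\Big|\delta
=E+2\sum_{a\ge1}P_{a^2m,\,a\mu},
\]
where the $P_{m,\mu}$ are the cuspidal Poincar\'e series.

Suppose a cusp form with coefficients $b(m,\mu)$ is orthogonal to all of the sums $\sum_{a\ge1}P_{a^2m,a\mu}$. Then $\sum_{a\ge1}a^{2-2k}b(a^2m,a\mu)=0$ for all $(m,\mu)$. By Hecke's bound, $C=\sup|b(m,\mu)|m^{-k/2}$ is finite, and these relations give $C\le C\sum_{a\ge2}a^{2-k}$. As $k\ge4$, we get $C=0$.
\end{proof}


\section{Descent by $q$-expansions}\label{s:descent}

Suppose $c(0,0)$ is even. Borcherds \cite[Theorem 13.3]{Bor98} constructs a meromorphic section $\Psi_f$ of $\omega^{c(0,0)/2}$ on $\DD^+$ with $-4\log\|\Psi_f\|=\Theta(f)$. It is unique up to a scalar of absolute value $1$, and transforms under $\Gamma_L$ by a character $\chi_f$. This character has finite order by Proposition \ref{prop:multiple}. The character of the introduction is $\xi_f=\chi_{2f}$.

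\subsection{The product expansion}

For the rest of this section assume $n\ge3$. An \emph{$M$-pair} in $L$ is a pair of isotropic vectors $\ell,\ell'$ with $[\ell,\ell']=M$ that span an orthogonal summand. Fix one, with orthogonal complement $L_0$, and put
\[
U_M=\{a\in\widehat\Z^\times:a\equiv1\bmod M\},\qquad s(a)=1+\frac{a-1}{M}\,\ell\ell'.
\]
The element $s(a)$ scales $\ell$ by $a$ and $\ell'$ by $a^{-1}$, fixes $L_0$, and has $\nu(s(a))=a$. We call $K\subset K_L$ \emph{adapted} to the pair if $\nu(K)=U_M$, and $K$ contains both $s(U_M)$ and the scalars in $U_M$.

Put $V_0=L_0\otimes\Q$ and $\ell_*=\ell'/M$. The map $v\mapsto\ell_*+v-Q(v)\ell$ identifies a tube domain in $V_{0,\C}$ with $\DD^+$. We regard sections of $\omega^k$ as functions of $v$ by pairing with $(\ell/2\pi i)^{\otimes k}$. For each Weyl chamber $\mathscr W$, Borcherds' theorem gives
\begin{equation}\label{product}
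\Psi_f(v)=B\,\ee([\varrho,v])\prod_{\substack{\lambda\in L_0^\vee\\ [\lambda,\mathscr W]>0}}\ \prod_{x\in\Z/M\Z}
\Big(1-\ee\big(\tfrac xM+[\lambda,v]\big)\Big)^{c(-Q(\lambda),\,\lambda+x\ell/M)},
\end{equation}
where $\varrho\in V_0$ and
\begin{equation}\label{constant}
|B|=\prod_{0\ne x\in\Z/M\Z}|1-\ee(x/M)|^{c(0,\,x\ell/M)/2}.
\end{equation}
Away from its poles, the product converges normally when $|Q(\mathrm{Im}\,v)|$ is large; see \cite[Theorem 3.22]{Bru}.

\begin{lemma}\label{lem:q}
Suppose that $K$ is adapted, that $\chi_f$ is trivial on $\Gamma_K$, and that $B\in\Q(\mu_M)$. Then $\Psi_f$ is a rational section on $\Sh_K$.
\end{lemma}

\begin{proof}
We argue as in the proof of \cite[Proposition 9.1.2]{HM}. Here $F_K=\Q(\mu_M)$, and $\Psi_f$ is algebraic on $\Sh_K\otimes_{F_K}\C$ by \cite[Proposition 5.2.3]{HM}.

After pullback to a small neat level, a section $\Psi$ on $\Sh_K\otimes_\Q\C$ has $q$-expansions $\mathrm{FJ}^{(a)}(\Psi)$ indexed by $a\in\widehat\Z^\times$. By \cite[\S5.4]{HM}, these are its Fourier expansions on $\DD^+\times\{s(a)\}$ in the coordinates above. As $K$ is adapted, they depend only on $a$ modulo $U_M$. If $\iota\in\mathrm{Aut}(\C)$ acts on roots of unity through $a_\iota\in\widehat\Z^\times$, the $q$-expansion principle \cite[Proposition 4.6.3]{HM} states that
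\[
\mathrm{FJ}^{(aa_\iota)}(\Psi^\iota)=\iota\big(\mathrm{FJ}^{(a)}(\Psi)\big).
\]
Take $a=1$, and let $\iota$ fix $F_K$. Then $a_\iota\in U_M$, and $\iota$ fixes the coefficients of \eqref{product}. Hence $\Psi_f^\iota=\Psi_f$.
\end{proof}

\subsection{The constant of absolute value one}

An element of $\Q(\mu_M)$ of absolute value $1$ need not be a unit, so Lemma \ref{lem:q} does not yet control vertical components. For that we need the argument of the leading coefficient of a lift.

\begin{lemma}\label{lem:phase}
Let $\psi_1$ be the lift of a multiple of $f$ given by Proposition \ref{prop:multiple}. Let $iy$ be a purely imaginary point of the tube domain, with $y$ on no rational hyperplane of $V_{0,\R}$. Then $\psi_1(ity)/|\psi_1(ity)|$ tends to a root of unity as $t\to\infty$.
\end{lemma}

\begin{proof}
It suffices to treat one factor $j^!\psi^\diamond$. The vector $\ell$ is primitive in the self-dual lattice $L^\diamond$, so it belongs to a $1$-pair there. Choose a Weyl chamber for $\psi^\diamond$ with $y$ in its closure. The product with $B=1$ is defined over $\Q$ by Lemma \ref{lem:q}. It has the same norm as $\psi^\diamond$, and so equals $\pm\psi^\diamond$.

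Passing to the coordinates defined by $\ell_*$ translates $v$ by a rational vector. On the tube domain in $(V_0\oplus W)_\C$ we therefore have
\[
\psi^\diamond(v)=\zeta\,\ee([\varrho,v])\prod_\lambda\big(1-\zeta_\lambda\ee([\lambda,v])\big)^{b_\lambda},
\]
with $\varrho$ and all $\lambda$ rational, $b_\lambda\in\Z$, and $\zeta,\zeta_\lambda$ roots of unity. To get $j^!\psi^\diamond$, we multiply by $\prod_w(2\pi i[v,w])^{-a_w}$ and restrict to $V_{0,\C}$.

The finitely many factors with $\lambda\in W$, together with the new ones, depend only on the $W$-component of $v$. Their product restricts to a nonzero constant. This constant is a real number times integer powers of $2\pi i$ and of numbers $1-\zeta_\lambda\neq0$, so its argument lies in $\Q\pi$. Every other $\lambda$ has $[\lambda,y]>0$, and the product of the corresponding factors at $v=ity$ tends to $1$. Finally, $\ee([\varrho,ity])$ is positive.
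\end{proof}

\begin{proposition}\label{prop:descent}
Let $M\le4$, and let $K$ be adapted to an $M$-pair $(\ell,\ell')$. Suppose that $c(0,0)$ is even and that $\chi_f$ is trivial on $\Gamma_K$. If $M=2$, suppose also that $c(0,\ell/2)$ is even. Then there is a rational section of $\omega^{c(0,0)/2}$ on $\Sh_K$ whose square is a lift of $f$.
\end{proposition}

\begin{proof}
Take $y$ as in Lemma \ref{lem:phase}, and let $\mathscr W$ contain $y$. For $M=1,2,3,4$ respectively, \eqref{constant} allows us to normalize $\Psi_f$ by
\[
B=1,\qquad 2^{c(0,\ell/2)/2},\qquad (1-\ee(1/3))^{c(0,\ell/3)},\qquad (1-i)^{c(0,\ell/4)+c(0,\ell/2)}.
\]
By Lemma \ref{lem:q}, $\Psi_f$ is then a rational section on $\Sh_K$.

Let $\psi_1$ be the lift of $Nf$ from Proposition \ref{prop:multiple}. The quotient $\Psi_f^{2N}/\psi_1$ has absolute value $1$ on $\DD^+$, and so is a constant in $F_K$. In each case $B/|B|$ is a root of unity. Lemma \ref{lem:phase} then shows that the constant is a root of unity. Now apply Lemma \ref{lem:formal}(3).
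\end{proof}


\section{Jacobi forms with constant value}\label{s:jacobi}

\subsection{Extending forms to a larger lattice}

Let $\Lambda$ be positive definite, and let $\varphi$ be a weak Jacobi form of weight $0$ and index $\Lambda$ with integer coefficients. It has a theta decomposition
\[
\varphi(\tau,z)=\sum_{\lambda\in\Lambda^\vee}h_\lambda(\tau)\,q^{Q(\lambda)}\ee([\lambda,z]),
\]
where $h=\sum_{\lambda\in\Lambda^\vee/\Lambda}h_\lambda\phi_\lambda$ is an integral weakly holomorphic form of weight $-\frac12\mathrm{rank}(\Lambda)$ for $\bar\rho_\Lambda$. Then $f\otimes h$ is an integral form for $L\oplus\Lambda$, and \eqref{contraction} gives
\begin{equation}\label{extension}
(f\otimes h)|_L=\varphi(\tau,0)\cdot f .
\end{equation}

We build such $\varphi$ from Jacobi's function
\[
\vartheta(\tau,z)=q^{1/8}(\zeta^{1/2}-\zeta^{-1/2})\prod_{k\ge1}(1-q^k)(1-q^k\zeta)(1-q^k\zeta^{-1}),\qquad\zeta=\ee(z).
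\]
Let $D_8\subset\Z^8$ consist of the vectors with even coordinate sum, with $Q(x)=\frac12x\cdot x$. The product $\Xi=\prod_{j=1}^8\vartheta(\tau,z_j)$ is a Jacobi form of weight $4$ and index $D_8$. Its Hecke translate
\begin{equation}\label{hecke}
\Xi_m(\tau,z)=m^3\sum_{ad=m}\ \sum_{b\bmod d}d^{-4}\,\Xi\Big(\frac{a\tau+b}d,\,az\Big)
\end{equation}
has weight $4$, index $D_8(m)$, and integer coefficients. Define
\[
\varphi_M=\Xi_{M+1}/\Xi .
\]
Quotients of this kind are a standard tool in the work of Gritsenko \cite{Gri}. Up to normalization, $\varphi_1$ appears in \cite[\S3.1]{AG}.

\begin{lemma}\label{lem:jacobi}
The function $\varphi_M$ is a weak Jacobi form of weight $0$ and index $D_8(M)$ with integer coefficients. It is invariant under signed permutations of the $z_j$, and $\varphi_M(\tau,0)=t_{M+1}$.
\end{lemma}

\begin{proof}
The zeros of $\Xi$ are simple and lie along $z_j\in\Z\tau+\Z$. Every term of \eqref{hecke} vanishes there, so $\varphi_M$ is holomorphic. The invariance is clear.

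The form $\Xi$ is $q\prod_j(\zeta_j^{1/2}-\zeta_j^{-1/2})$ times a unit of $\Z[\zeta_1^{\pm1},\dots,\zeta_8^{\pm1}][[q]]$. The form $\Xi_m$ is divisible by $q$, and each of its $q$-coefficients is divisible over $\Z$ by $\prod_j(\zeta_j^{1/2}-\zeta_j^{-1/2})$, by Gauss's lemma. So $\varphi_M$ is weak and integral.

The lowest Taylor term of $\Xi$ is $(2\pi i)^8\Delta(\tau)z_1\cdots z_8$. That of $\Xi_m$ is obtained by replacing $\Delta$ with $m^{11}\sum d^{-12}\Delta(\frac{a\tau+b}d)=t_m\Delta$.
\end{proof}

\subsection{A parity result}

At level $2$ we must verify the extra hypothesis of Proposition \ref{prop:descent}. Put $\beta=(\frac12,\frac12,\frac12,\frac12,0,0,0,0)\in D_8(2)^\vee$.

\begin{lemma}\label{lem:parity}
The component $h_\beta$ of $\varphi_2$ has even coefficients.
\end{lemma}

\begin{proof}
We have $Q(\beta)=1$ and $2\beta\in D_8(2)$. Pairing $\lambda$ with $-\lambda-2\beta$ gives
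\[
q\,\varphi_2(\tau,\tau\beta)=\sum_\lambda h_\lambda\,q^{Q(\lambda+\beta)}\equiv h_\beta\pmod2 .
\]
We claim that the left side equals $12$.

Set $z_1=\dots=z_4=\tau/2$. As $q^{1/8}\vartheta(\tau,\tau/2)=-\eta(\tau/2)^2/\eta(\tau)$, the lowest Taylor term of $q^{1/2}\Xi$ in the remaining variables is $(2\pi i)^4g(\tau/2)z_5z_6z_7z_8$, where
\[
g(\tau)=\eta(\tau)^8\eta(2\tau)^8=q-8q^2+12q^3+\cdots
\]
spans $S_8(\Gamma_0(2))$.

In \eqref{hecke} with $m=3$, choose the representatives $b$ to be even, and put $\tau'=(a\tau+b)/d$. Then $a\tau/2=d\tau'/2-b/2$, and quasi-periodicity gives
\[
q^{3/2}\,\vartheta(\tau',a\tau/2)^4=\ee(\tau'/2)\,\vartheta(\tau',\tau'/2)^4 .
\]
So the lowest Taylor term of $q^{3/2}\Xi_3$ is obtained by replacing $g(\tau/2)$ with
\[
3^7\sum d^{-8}g(\tau'/2)=(T_3g)(\tau/2)=12\,g(\tau/2).\qedhere
\]
\end{proof}


\section{Characters of spin groups}\label{s:groups}

\subsection{Lattices of large rank at every prime}

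\begin{lemma}\label{lem:perfect}
If the bilinear form on $L$ has rank at least $5$ modulo every prime, then $L$ splits $\HH\oplus\HH$, and $\Gamma_L/\{\pm1\}$ is perfect. For arbitrary $L$, the group $\Gamma_{L\oplus D_8}$ is perfect.
\end{lemma}

\begin{proof}
An indefinite lattice splits $\HH$ if its rank exceeds the number of generators of its discriminant group by at least $3$ \cite[Corollary 1.13.5]{Nik}. Apply this twice.

The rank modulo $2$ is even, hence at least $6$. Gritsenko, Hulek, and Sankaran \cite[Theorem 1.7, Proposition 3.4]{GHS} consider lattices that split $\HH\oplus\HH$ and have rank at least $6$ modulo $2$ and at least $5$ modulo $3$. They prove that the group of proper isometries preserving $\DD^+$ and fixing $L^\vee/L$ is perfect, and is generated by Eichler transvections. These transvections lift to $\Gamma_L$, so their group is $\Gamma_L/\{\pm1\}$.

The lattice $L\oplus D_8$ always satisfies the hypothesis. Moreover, $-1$ is the commutator of $\alpha_1\alpha_2$ and $\alpha_2\alpha_3$ for any three pairwise orthogonal roots $\alpha_i\in D_8$.
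\end{proof}

\subsection{The level of a character}

Let $M\in\{2,3,4\}$ and $L'=L\oplus D_8(M)$. Let $\sigma$ be the reflection of $L'$ in a root $\alpha$ of $D_8$. It acts on $C(L')$, and hence on $\Gamma_{L'}$ and $K_{L'}$.

\begin{proposition}\label{prop:level}
Let $\chi$ be a $\sigma$-invariant character of $\Gamma_{L'}$ of finite order. There are an $M$-pair $(\ell,\ell')$ in $L'$ and an adapted compact open $K'\subset K_{L'}$ such that $K_L(M)\subset K'$ and $\chi$ is trivial on $\Gamma_{K'}$. If $M=2$, the class of $\ell/2$ in $L'^\vee/L'$ is that of a signed permutation of $\beta$.
\end{proposition}

At every prime, $D_8$ has a self-dual sublattice of rank at least $6$ containing $\alpha$; at the prime $2$ one can take $A_6$. Such a sublattice splits two hyperbolic planes. By Witt's theorem, $D_8(M)\otimes\widehat\Z$ therefore contains two mutually orthogonal $M$-pairs, of which the first, $(r,r')$, satisfies $r+r'=\alpha$.

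Let $s_1,s_2:U_M\to K_{L'}$ be the associated homomorphisms. They commute with $K_L$. As $\sigma(r)=-r'$ and $\sigma$ fixes the second pair,
\begin{equation}\label{sigma}
\sigma(s_1(a))=a\,s_1(a)^{-1},\qquad \sigma(s_2(a))=s_2(a).
\end{equation}
Define a homomorphism
\[
\kappa:K_L(M)\to K^1_{L'},\qquad\kappa(g)=g\,s_1(\nu(g))^{-1}.
\]
The proof of the next lemma is a variant, for Eichler transvections, of the Whitehead lemma.

\begin{lemma}\label{lem:commutator}
Every continuous $\sigma$-invariant character $\chi$ of $K^1_{L'}$ is trivial on the image of $\kappa$.
\end{lemma}

\begin{proof}
We work one prime at a time. Suppose $p\nmid M$. Multiplication by an integral quaternion of norm $M$ on $\Z^4\oplus\Z^4$ shows that $D_8(M)_p\cong(D_8)_p$. By Lemma \ref{lem:perfect} and strong approximation, the $p$-component of $K^1_{L'}$ has a dense perfect subgroup. So $\chi$ is trivial on it.

Now let $p\mid M$. We claim that the $p$-component of $K_L(M)$ is topologically generated by the scalars in $1+M\Z_p$ and the elements $1+Mxy$ with $x,y\in L_p$.

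Let $1+p^jw$ belong to this group, with $M\mid p^j$, and embed $L$ primitively in a self-dual $L^\diamond$. Modulo $p$, the element $w$ lies in the Lie algebra of the reductive group $\GSpin(L^\diamond)$, which is spanned by $1$ and the products of two vectors. Extending a basis of $L$ to one of $L^\diamond$, we see that $w\equiv b+\sum x_iy_i\bmod p$ with $b\in\Z_p$ and $x_i,y_i\in L_p$. Then
\[
1+p^jw\equiv(1+p^jb)\prod_i(1+p^jx_iy_i)\pmod{p^{j+1}},
\]
and the claim follows by successive approximation.

For a scalar $a\in1+M\Z_p$, put $k_a=s_1(a)^{-1}s_2(a)\in K^1_{L'}$. By \eqref{sigma},
\[
\kappa(a)=a\,s_1(a)^{-2}=k_a\,\sigma(k_a)^{-1},
\]
so $\chi(\kappa(a))=1$.

Next define homomorphisms $L_p\to K^1_{L'}$ by $u(x)=1+xr'$ and $\bar u(y)=1+ry$. Conjugation by $k_{1+M}$ multiplies $x$ by $1+M$ and $y$ by $(1+M)^{-1}$. Hence $\chi\circ u$ and $\chi\circ\bar u$ are trivial on $ML_p$.

Let $g=1+Mxy$, so that $\nu(g)=1+M[x,y]+M^2Q(x)Q(y)$. The vectors
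\[
x_1=g^{-1}x=\frac{x+MQ(x)y}{\nu(g)},\qquad y_1=yg^{-1}=\frac{y+MQ(y)x}{\nu(g)}
\]
are congruent to $x$ and $y$ modulo $ML_p$. We have the identity
\[
u(x)\,\bar u(y)=\bar u(y_1)\,\kappa(g)\,u(x_1).
\]
To check it, use the complementary idempotents $\epsilon=rr'/M$ and $\epsilon'=r'r/M$, for which $\kappa(g)=g\epsilon'+\nu(g)^{-1}g\epsilon$. The two sides expand to
\[
g\epsilon'+\epsilon+xr'+ry\quad\text{and}\quad g\epsilon'+\big(\nu(g)^{-1}g+Myx_1\big)\epsilon+xr'+ry,
\]
and $\nu(g)^{-1}g+Myx_1=1$. Applying $\chi$ to the identity gives $\chi(\kappa(g))=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:level}]
The space $V'$ has dimension at least $11$ and Witt index $2$. So $\Spin(V')$ has trivial congruence kernel \cite{Kne79,PR}: every subgroup of finite index in $\Gamma_{L'}$ is a congruence subgroup. By strong approximation, $\chi$ extends to a continuous $\sigma$-invariant character of $K^1_{L'}$.

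This character has finitely many conjugates under $K_{L'}$. They are all $\sigma$-invariant, because $k^{-1}\sigma(k)\in K^1_{L'}$ for every $k\in K_{L'}$. Their common kernel $K^0$ is open in $K^1_{L'}$ and normal in $K_{L'}$. Define
\[
K'=K^0\cdot s_1(U_M).
\]
This is a closed subgroup of finite index in $K_{L'}$, with $\nu(K')=U_M$ and $K'\cap\ker\nu=K^0$. In particular, $\chi$ is trivial on $\Gamma_{K'}$. By Lemma \ref{lem:commutator}, $K'$ contains $K_L(M)$, and with it the scalars in $U_M$.

It remains to make the pair $(r,r')$ rational. The space $V'$ contains a pair of isotropic vectors with inner product $M$, and by Witt's theorem it lies in the $\Spin(V')(\A_f)$-orbit of $(r,r')$. By strong approximation, there is then a $k\in K^0$ for which $(\ell,\ell')=k(r,r')$ is rational. This is an $M$-pair in $L'$. Its homomorphism $s=ks_1k^{-1}$ maps $U_M$ into $K'$, so $K'$ is adapted. Also $\ell/M\equiv r/M$ modulo $\widehat L'$.

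Finally let $M=2$, and view $r$ in $D_8\otimes\Z_2$. As $r\cdot r=0$, the number of odd coordinates of $r$ is divisible by $4$. As $r\cdot\alpha=1$, it is neither $0$ nor $8$. So $r$ is congruent modulo $2D_8$ to a signed permutation of $2\beta$.
\end{proof}


\section{Borcherds products on integral models}\label{s:proofs}

\subsection{Existence of lifts}

For $1\le M\le4$, let $h$ be the theta decomposition of $\varphi_M$, and set
\[
L'=L\oplus D_8(M),\qquad f'=f\otimes h .
\]
By \eqref{extension} and Lemma \ref{lem:jacobi}, we have $f'|_L=t_{M+1}f$. Pairing $w$ with $-w$ in \eqref{contraction} shows that $c'(0,0)\equiv t_{M+1}c(0,0)\equiv0\bmod2$. Thus $\chi_{f'}$ is defined.

\begin{theorem}\label{thm:main}
The form $\frac12t_{M+1}f$ lifts at level $K_L(M)$. If the bilinear form on $L'$ has rank at least $5$ modulo every prime, then it lifts at level $K_L$.
\end{theorem}

\begin{proof}
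Suppose first that the rank condition holds, as it always does for $M=1$. The element $-1\in\Gamma_{L'}$ acts trivially on $V'$, so $\chi_{f'}$ is trivial by Lemma \ref{lem:perfect}. The same lemma provides a $1$-pair in $L'$, and $K_{L'}$ is adapted to it. By Proposition \ref{prop:descent}, $f'$ has a lift at level $K_{L'}$ that is a square. Now apply Proposition \ref{prop:pullback}(2).

Let $M\in\{2,3,4\}$. The reflection $\sigma$ preserves $f'$ and each component of $\DD'$. It therefore multiplies $\Psi_{f'}$ by a constant, and so $\chi_{f'}$ is $\sigma$-invariant. Take $K'$ and $(\ell,\ell')$ from Proposition \ref{prop:level}. If $M=2$, then $c'(0,\ell/2)$ is an integer combination of coefficients of $h_\beta$, and is even by Lemma \ref{lem:parity}. By Proposition \ref{prop:descent}, $f'$ has a lift at level $K'\supset K_L(M)$ that is a square. Apply Proposition \ref{prop:pullback}(2) again.
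\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}(1), Theorem \ref{thmB}(1), and Corollary \ref{corC}]
For any $M$, the integers $N$ such that $Nf$ lifts at level $K_L(M)$ form an ideal $J_M\subset\Z$, and $J_M\subset J_{M'}$ when $M\mid M'$. Theorem \ref{thm:main} and \eqref{tau} give
\[
12\in J_1,\qquad 6\in J_2,\qquad 4\in J_3,\qquad 3\in J_4 .
\]
Hence $2\in J_6$ and $1\in J_{12}$. So $12/\gcd(12,M)\in J_M$ for every $M$, which is Theorem \ref{thmA}(1).

If $L$ has rank at least $5$ modulo $2$, the second claim of Theorem \ref{thm:main} applies with $M=4$, and gives $3\in J_1$. If $L$ has rank at least $5$ modulo $3$, it applies with $M=3$, and gives $4\in J_1$. This proves Theorem \ref{thmB}(1).

The first claim of Corollary \ref{corC} follows from \eqref{divisor}. A formal series with coefficients $a(m,\mu)$ lies in $M_{1+n/2}(\rho_L)$ if $\sum c(-m,\mu)a(m,\mu)=0$ for every weakly holomorphic form of weight $1-\frac n2$ \cite[Theorem 3.1]{Bor99}. Integral forms span that space \cite{McG}, and the second claim follows.
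\end{proof}

\subsection{Optimality}

Write $\HH\oplus\HH=\HH\oplus\Z^2$, with $Q(v_1,v_2)=-v_1v_2$ on the second summand. For the constant form $1$ on this lattice, the solution of \eqref{norm} given by \eqref{product} is $\eta(\tau_1)^2\eta(\tau_2)^2$ at $v=(\tau_1,\tau_2)$.

\begin{proof}[Proof of Theorem \ref{thmA}(2)]
Let $y=(1,12)$ and $L_1=\HH\oplus\Z y$, and put $f_1=1|_{L_1}$. At $v=\tau y$, any lift of $Nf_1$ is a constant times
\[
\big(\eta(\tau)\,\eta(12\tau)\big)^{2N}=q^{13N/12}(1+\cdots).
\]
If $\ell\in\HH$ is the isotropic vector defining the cusp, then $1+My\ell\in\Gamma_{K_{L_1}(M)}$ fixes $\ell$ and translates $\tau$ by $\pm M$. So $Nf_1$ can lift at level $K_{L_1}(M)$ only if $12\mid MN$.

For general $n$, let $\Lambda=\Z^{n-1}$ with $Q(x)=12\sum x_j^2$. The product
\[
\prod_j\vartheta(\tau,5z_j)/\vartheta(\tau,z_j)
\]
is a weak Jacobi form of weight $0$ and index $\Lambda$, with integer coefficients and value $5^{n-1}$ at $z=0$. Let $h$ be its theta decomposition, and take $L=L_1\oplus\Lambda$ and $f=f_1\otimes h$. If $Nf$ lifts at level $K_L(M)$, then $5^{n-1}Nf_1$ lifts at level $K_{L_1}(M)$ by Proposition \ref{prop:pullback}. Hence $12\mid MN$.
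\end{proof}

\begin{remark}\label{rem:vertical}
The divisors $\cZ(0,\mu)$ really occur. Let $L=\HH\oplus\Z(1,0)\oplus\Z(0,2)$. It has two self-dual overlattices, obtained by adjoining $\mu_1=(0,1)$ or $\mu_2=(\frac12,0)$. The constant $f=\phi_{\mu_1}-\phi_{\mu_2}$ is an integral form of weight $0$, with no polar part and with $c(0,0)=0$. Any solution of \eqref{norm} for $12f$ is a constant times
\[
\frac{\Delta(\tau_1)\Delta(\tau_2)}{\Delta(2\tau_1)\Delta(\tau_2/2)}.
\]
As $\Delta(i)=2^9\Delta(2i)$, this function takes the values $2^6$ and $1$ at the special points $(i,i)$ and $(i,2i)$. So no constant multiple of it is a unit on $\cS_{K_L}$, and \eqref{divisor} would be false without its last sum.
\end{remark}

\subsection{Forms with trivial multiplier}

\begin{proof}[Proof of Theorem \ref{thmB}(2)]
Put $K=K_L$ and $F=F_K$, and let $\psi_{12}$ be a lift of $12f$. As $\xi_f$ is trivial, $\psi_{12}$ has a twelfth root $\psi$ on $\Gamma_L\backslash\DD^+$. Being a root of a rational section, $\psi$ is algebraic and defined over $\overline\Q$. The cocycle $\iota\mapsto\psi^\iota/\psi$ defines a class
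\[
\mathfrak o\in H^1(F,\mu_\infty),\qquad 12\,\mathfrak o=0 .
\]
By Lemma \ref{lem:formal}, $Nf$ lifts at a level $K_1\subset K$ exactly when $N\mathfrak o$ vanishes over $F_{K_1}$.

By Theorem \ref{thmA}, $3\mathfrak o$ vanishes over $F(\mu_{2^\infty})$ and $4\mathfrak o$ vanishes over $F(\mu_{3^\infty})$. For $p=2,3$, the $p$-primary part of $\mathfrak o$ is therefore inflated from $H^1(\nu(K_p),\mu_{p^\infty})$. This group is zero when the open subgroup $\nu(K_p)\subset\Z_p^\times$ is procyclic, because $\mu_{p^\infty}$ is divisible. Otherwise $p=2$ and $-1\in\nu(K_2)$, and then the group is killed by $2$. So $2\mathfrak o=0$, and $2f$ lifts.

Now assume one of the additional hypotheses. We first find $x,y\in L_2$ such that $\Z_2[xy]$ contains $\Z_2+2\co$, with $\co$ an \'etale quadratic $\Z_2$-algebra. If some $[x,y]$ is odd, take $\co=\Z_2[xy]$.

If the bilinear form is even, then $Q$ is linear on $L/2L$, with kernel of dimension at least $2$. In this case $L_2$ is maximal, so no $x\in L_2\smallsetminus2L_2$ has $Q(x)\equiv0\bmod4$. Take $x,y$ with independent images in the kernel. Then $Q(x)\equiv Q(y)\equiv[x,y]\equiv2\bmod4$, and we may take $\co=\Z_2[xy/2]$.

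By weak approximation, we may assume that $x$ and $y$ are rational and span a negative definite plane. Its even Clifford algebra is an imaginary quadratic field unramified at $2$, and $1+2\co\subset K_2$. In particular $\nu(K_2)=\Z_2^\times$.

Consider the special point defined by this plane. By Shimura reciprocity, inertia at $2$ acts on its preimage in the tower through $\co^\times$, in which $1+2\co$ has odd index. So the point is defined, with all of its prime-to-$2$ level structures, over an extension $H$ of odd degree of the maximal unramified extension of $\Q_2$. By the criterion of N\'eron--Ogg--Shafarevich, it extends to an $\co_H$-point of $\cS_K$.

The group
\[
H^1(\Z_2^\times,\mu_{2^\infty})=H^1(\{\pm1\},\mu_4)
\]
has order $2$, and is generated by the cocycle $\iota\mapsto(1+i)^\iota/(1+i)$. If $\mathfrak o\ne0$, then $\psi=\zeta(1+i)\psi_0$ with $\zeta$ a root of unity and $\psi_0$ defined over $F$. Subtracting $\dv(\psi_0)$ from the right side of \eqref{divisor} gives a Cartier divisor $D$ on $\cS_K$ with $2D=\dv(2)$. Pulling back to $\co_H$, we find that $2$ has even valuation there, which is false. Thus $\mathfrak o=0$, and $f$ lifts.
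\end{proof}


\end{document}
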